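\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\D{\mathbf{D}}
\def\Ima{\operatorname{Im}}
\def\Rea{\operatorname{Re}}
\def\diam{\operatorname{diam}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Sparse curves and trinomial arcs]{A subcubic bound for intersections of a sparse curve with an arc of a trinomial curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trinomial and a $t$-nomial in two variables are known to have $O(t^3)$ isolated common positive zeros. We show that the number of such zeros at which the three terms of the trinomial differ by a factor of at most $\Lambda$ is $O(t^{8/3}\log^6t\,\log\Lambda)$. The constant is absolute, and the coefficients and exponents are arbitrary real numbers. We do not remove the dependence on $\Lambda$.
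\end{abstract}
\maketitle

\section{Introduction}
A {\sl $t$-nomial} is a real linear combination of $t$ monomials with real exponents, considered as a function on the positive quadrant. By Khovanskii's theorem \cite{Kh}, the number of non-degenerate common zeros of two such functions is bounded in terms of their numbers of terms. The order of growth of the best bound is unknown even when one of the two functions is a trinomial. In that case a monomial change of variables reduces the problem to counting the zeros in $(0,1)$ of
\begin{equation}\label{beta}
\sum_{i=1}^t c_i\,x^{a_i}(1-x)^{b_i},\qquad a_i,b_i,c_i\in\R.
\end{equation}

Li, Rojas and Wang \cite{LRW} proved the bound $2^t-2$. For $t=3$ they proved the bound $5$, which is attained \cite{Ha}. Koiran, Portier and Tavenas \cite{KPT} obtained a cubic bound by developing the Wronskian method of Voorhoeve and van der Poorten \cite{VP}. El Hilany and Tavenas \cite{ET} combined Wronskians with real dessins d'enfant and lowered the leading term to $t^3/3$. Polynomial bounds for sums of real powers of polynomials were recently given in \cite{BKLNZ}.

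Two results suggest that the cubic bound is too large. For integer exponents the bound is linear \cite{Av,BE}. Also, Mousseau \cite{M} showed that the multiplicity of an isolated common zero in the complex torus of a trinomial and a polynomial with $t$ terms is at most $(t-1)(t+2)/2$. However, as far as we know, no bound $o(t^3)$ for the number of zeros of (\ref{beta}), uniform in the exponents, has been proved on any fixed interval.

Here we prove such a bound on every compact subinterval of $(0,1)$.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. If $t\ge2$, $\Lambda\ge2$, and the function \emph{(\ref{beta})} is not identically zero, then it has at most
$$C\,t^{8/3}\log^6t\,\log\Lambda$$
distinct zeros in $[1/\Lambda,\,1-1/\Lambda]$.
\end{thm}

\begin{cor}\label{systems}
A bound of the same form holds for the number of isolated common positive zeros of a trinomial and a $t$-nomial at which the ratio of the absolute values of any two terms of the trinomial is at most $\Lambda$.
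\end{cor}

The bound is $o(t^3)$ as long as $\log\Lambda=o(t^{1/3}/\log^6t)$. This falls short of a subcubic bound for the total number of positive solutions, since the zeros extremely close to the ends of $(0,1)$ are not covered (see Remark \ref{ends}).

The Wronskian method applies Rolle's theorem $t$ times and may lose about $t^2$ zeros each time. Jensen's formula does not give a uniform bound either, because the number of complex zeros near the interval is unbounded when the exponents are large. We proceed as follows. In Section \ref{sec:clusters} the exponent vectors are divided into clusters, and we show that the sums over different clusters cannot cancel too much (Proposition \ref{separate}). The Wronskians of Section \ref{sec:wronskians} are needed only for this step. In Section \ref{sec:subharmonic} we use the real zeros to construct a subharmonic function in a half-disk which vanishes on the diameter, and vanishes to second order on part of it. This gives an inequality whose constant does not depend on the exponents (Proposition \ref{energy}). In Section \ref{sec:count} we show that the two propositions contradict each other if there are too many zeros.

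The division into clusters is an analytic counterpart of the gap theorem of Chattopadhyay, Grenet, Koiran, Portier and Strozecki \cite{CGKPS}. The positivity in (\ref{laplace}) is of the same kind as the one used by Faltings \cite{F} for projective structures with real monodromy.

\section{Fewnomials on an interval and their Wronskians}\label{sec:wronskians}

We write $\D_r=\{|z|<r\}$ and $\|u\|=\max_{|z|=4}|u(z)|$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Integrals over plane sets are taken with respect to area.

\begin{df}
Let $q$ be a real polynomial of degree at most $2$ such that $1/2\le|q|\le2$ on $\overline\D_{10}$. For $h=(\alpha,\beta)\in\R^2$ put
$$\ell_h(z)=\alpha+\beta z,\qquad e_h(z)=\exp\int_0^z\frac{\ell_h(w)}{q(w)}\,dw .$$
We call $h$ the {\sl exponent} of $e_h$.
\end{df}

The function $e_h$ is holomorphic and has no zeros in $\overline\D_{10}$, and it is positive on the real axis. Since $\Ima\ell_h=\beta\Ima z$, we have
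\begin{equation}\label{ell}
c\,|h|\,|\Ima z|\le|\ell_h(z)|\le C|h|,\qquad z\in\D_{10}.
\end{equation}

\begin{thm}\label{local}
A non-zero real linear combination $f$ of $t\ge2$ functions $e_h$ has at most $Ct^{8/3}\log^6t$ distinct zeros in $[-1,1]$.
\end{thm}

This theorem is proved in Section \ref{sec:count}. We first deduce the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{systems}]
With $y=x/(1-x)$ we have $x^a(1-x)^b=y^a(1+y)^{-a-b}$. Fix $y_0>0$ and put $y=y_0(1+z/100)$. Then each term of (\ref{beta}) becomes a real multiple of some $e_h$, with
$$q(z)=\Bigl(1+\frac z{100}\Bigr)\Bigl(1+\frac{y_0}{1+y_0}\cdot\frac z{100}\Bigr).$$
The range $1/\Lambda\le y\le\Lambda$ is covered by $C\log\Lambda$ intervals $-1\le z\le1$. This proves Theorem \ref{main}.

If a trinomial has a positive zero, its zero set is given by $m_1+m_2=m_3$, where the $m_j$ are monomials with positive coefficients. If their exponent vectors are not collinear, then $m_1/m_3$ and $m_2/m_3$ are coordinates on the quadrant, and the $t$-nomial restricts to (\ref{beta}) with $x=m_1/m_3$. The condition on the terms gives $x\ge1/\Lambda$ and $1-x\ge1/\Lambda$. If the exponent vectors are collinear, Descartes' rule gives at most $2(t-1)$ isolated solutions.
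\end{proof}

\noindent{\bf Notation.} We write $f=\sum_{h\in H}c_he_h$ with $|H|\le t$. By choosing a shortest representation, we assume that all $c_h\ne0$ and that the functions $e_h$, $h\in H$, are linearly independent. Since only $|H|\le t$ is required, we may assume that $t$ is large. Put
\begin{equation}\label{param}
n_0=\lceil\log_2(3t^3+2)\rceil,\qquad \eta=\frac1{60n_0^2},\qquad U=\{z\in\D_3:\Ima z>\eta\}.
\end{equation}
Thus $\eta$ is comparable to $1/\log^2t$. The disk of radius $t^{-6}$ centered at $z_0$ is denoted by $\Delta(z_0)$.

\medskip
Let $D=q\,\partial/\partial z$. For $I\subset H$, let $W_I$ be the Wronskian of $\{e_h\}_{h\in I}$ with respect to $D$, and let $L_I$ be the monic operator of order $|I|$ in $D$ which annihilates these functions. By induction, $D^je_h/e_h$ is a polynomial of degree at most $j$. Hence, as in \cite{KPT,M},
$$W_I=P_I\prod_{h\in I}e_h,$$
where $P_I$ is a non-zero polynomial of degree at most $\binom{|I|}2$. For $h\in H\setminus I$ we have $L_Ie_h=\pm W_{I\cup h}/W_I$. This gives the classical factorization
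\begin{equation}\label{factor}
L_{I\cup h}=(D-r_{I,h})L_I,\qquad
r_{I,h}=\ell_h+q\Bigl(\frac{P_{I\cup h}'}{P_{I\cup h}}-\frac{P_I'}{P_I}\Bigr).
\end{equation}
We also apply these operators to smooth functions. They commute with multiplication by anti-holomorphic functions.

\begin{lemma}\label{test}
Let $I=\{h_1,\dots,h_p\}\subset H$, $h\in\R^2$ and $z_0\in\D_3$. Suppose that $z_0$ is at distance at least $t^{-3}$ from the zeros of all polynomials $P_{\{h_1,\dots,h_j\}}$. Let $w$ be smooth near $\overline{\Delta(z_0)}$, and suppose that $g=e_h^{-1}L_I(e_hw)$ is holomorphic there. Then
$$|g(z_0)|\le t^{C(p+1)}\prod_{j=1}^p(1+|h_j-h|)\;\|w\|_{L^2(\Delta(z_0))}.$$
\end{lemma}

\begin{proof}
By (\ref{factor}), $g=(D-s_p)\cdots(D-s_1)w$, where $s_j$ is holomorphic and bounded by $t^C(1+|h_j-h|)$ for $|z-z_0|<t^{-3}/2$. By Cauchy's inequalities,
$$|s_j^{(n)}|\le t^{C(n+1)}(1+|h_j-h|)\quad\text{on }\Delta(z_0),\qquad n\le t.$$
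Let $\chi$ be the multiple of $(t^{-12}-|z-z_0|^2)_+^{t+1}$ with integral $1$. Then $|\partial_z^n\chi|\le t^{C(n+1)}$ for $n\le t$. By the mean value property, $g(z_0)=\int\chi g$. Integrating by parts $p$ times, we get $g(z_0)=\int\varphi w$ with $\varphi$ supported in $\overline{\Delta(z_0)}$. The function $\varphi$ is a sum of at most $t^{Cp}$ products of derivatives of $\chi$, $q$ and the $s_j$. In each product every $s_j$ occurs at most once, and the total order of the derivatives is at most $p$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Clusters of exponents}\label{sec:clusters}

Put $G=C_0\eta^{-2}$, where the absolute constant $C_0\ge100$ will be chosen in the proof of Lemma \ref{dips}.

\begin{lemma}\label{partition}
The set $H$ has a partition in which every part $A$ has the following two properties.

\emph{(i)} $\diam A\le15G|A|^{8/3}$.

\emph{(ii)} There are orderings $A=\{a_1,\dots,a_k\}$ and $H\setminus A=\{b_1,\dots,b_l\}$ such that $|a_i-b_j|\ge G(i+j)^{8/3}/100$ for all $i,j$.
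\end{lemma}

\begin{proof}
Call a horizontal or vertical line {\sl free} for a finite set $S$ if, for every $n\ge1$, fewer than $n$ points of $S$ are at distance less than $Gn^{8/3}$ from it. The abscissa of a vertical line which is not free is the center of an open interval of length $2Gn^{8/3}$ containing the abscissas of at least $n$ points of $S$. By Vitali's covering lemma, these abscissas form a set of measure at most $10G|S|^{8/3}$. The same holds for horizontal lines. So if the width or the height of $S$ exceeds $10G|S|^{8/3}$, a free line splits $S$ into two non-empty parts. Starting from $H$, we split for as long as this happens. The final parts satisfy (i).

Let $H=S_1\supset S_2\supset\dots\supset A$ be the sets leading to a final part $A$. Each $b\in H\setminus A$ belongs to exactly one difference $S_m\setminus S_{m+1}$. It is separated from $A$ by the free line which splits $S_m$, and we call this the line of $b$.

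Fix $n\ge1$ and put $d=Gn^{8/3}/2$. Call a pair $(a,b)\in A\times(H\setminus A)$ {\sl close} if $|a-b|<d$. Consider the close pairs for which the line of $b$ is vertical and lies to the right of $A$. The abscissas of their points and of their lines differ by less than $d$ from the largest abscissa in $A$. Let the earliest of these lines split $S_m$. All points of the pairs under consideration belong to $S_m$ and are at distance less than $2d$ from that line. Hence there are at most $n-1$ of them. The other three positions of the line are treated in the same way, so at most $4(n-1)$ points belong to close pairs.

Order $A$ by increasing distance to $H\setminus A$, and order $H\setminus A$ by increasing distance to $A$. If $(a_i,b_j)$ is close, then each of $a_1,\dots,a_i,b_1,\dots,b_j$ belongs to a close pair, and so $i+j\le4(n-1)$. This fails for $n=\lceil(i+j)/4\rceil$. Since $2\cdot4^{8/3}<100$, property (ii) follows.
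\end{proof}

\begin{df}
We fix such a partition and call its parts {\sl clusters}. For each cluster $A$ we choose $h_A\in A$ and put
$$e_A=e_{h_A},\qquad f_A=\sum_{h\in A}c_he_h,\qquad u_A=f_A/e_A .$$
\end{df}

For the rest of this section a cluster $A$ is fixed, with the orderings from Lemma \ref{partition}(ii). We write $A_i=\{a_1,\dots,a_i\}$ and $B_j=\{b_1,\dots,b_j\}$, so that $A=A_k$ and $H\setminus A=B_l$.

\subsection{The sum over one cluster}

\begin{lemma}\label{slow}
Outside a set of area at most $\eta$, we have
$$|u_A(z)|\ge\|u_A\|\exp(-C\eta^{-3}k^{8/3}),\qquad z\in\D_4.$$
\end{lemma}

\begin{proof}
Put $y_i=L_{A_i}f_A/e_A$, so that $y_0=u_A$ and $y_k=0$. By (\ref{factor}),
$$qy_{i-1}'=(r_{A_{i-1},a_i}-\ell_{h_A})\,y_{i-1}+y_i .$$
Hence the meromorphic vector $Y=(y_0,\dots,y_{k-1})$ satisfies
$$\bigl|\nabla\log|Y|\bigr|\le C\Bigl(1+\diam A+\max_i|P_{A_i}'/P_{A_i}|\Bigr)\quad\text{in }\D_{10}.$$
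The norm of $1/(z-w)$ in $L^{3/2}(\D_{10})$ is bounded uniformly in $w$. So each $P_{A_i}'/P_{A_i}$ has norm at most $Ck^2$, and the maximum of their moduli has norm at most $Ck^2k^{2/3}$. Put $K=Gk^{8/3}$. The function $\log|Y|$ has only finitely many singularities, all logarithmic. By Poincar\'e's inequality there is a number $\kappa$ such that
\begin{equation}\label{poincare}
\int_{\D_{10}}\bigl|\log|Y|-\kappa\bigr|\le CK .
\end{equation}
As $\log|u_A|$ is subharmonic and at most $\log|Y|$, we get $\log|u_A|\le\kappa+C_1K$ on $\D_8$, with an absolute constant $C_1$.

By (\ref{poincare}), $\log|Y|\ge\kappa-CK$ on a subset of $\D_1$ of area $1$. The polynomials $P_{A_i}$ have at most $t^3$ zeros in all, so this subset contains a point at distance at least $t^{-3}$ from them. At that point Lemma \ref{test} gives $|Y|\le t^{Ck}\max_{\overline\D_2}|u_A|$. Since $k\log t\le K$, there is $z_1\in\overline\D_2$ with $\log|u_A(z_1)|\ge\kappa-CK$.

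The function $\kappa+C_1K-\log|u_A|$ is non-negative and superharmonic in $\D_8$, and it is at most $CK$ at $z_1$. Its integral over the disk $|z-z_1|<6$, which contains $\D_4$, is therefore at most $CK$. Thus $\int_{\D_4}\log(\|u_A\|/|u_A|)\le CK$, and Chebyshev's inequality gives the result.
\end{proof}

\subsection{Separation of a cluster from the others}

For $1\le i\le k$ and $1\le j\le l$, let $I=A_{i-1}\cup B_{j-1}$ and
\begin{equation}\label{lambda}
\lambda_{ij}=r_{I,b_j}-r_{I,a_i}
=\ell_{b_j-a_i}+q\Bigl(\frac{P'_{I\cup b_j}}{P_{I\cup b_j}}-\frac{P'_{I\cup a_i}}{P_{I\cup a_i}}\Bigr).
\end{equation}

\begin{lemma}\label{dips}
There are functions $E_{ij}\ge0$ with $\int E_{ij}\le C\eta\,t^{2/3}$ such that
$$|\lambda_{ij}(z)|\ge t^{-C}(1+|b_j-h_A|)\,e^{-E_{ij}(z)},\qquad z\in U.$$
\end{lemma}

\begin{proof}
We use Cartan's covering lemma (see \cite[Lecture 11]{Le}). Given $n$ points $w_s$ and $\delta>0$, there are finitely many open disks, with diameters adding up to at most $\delta$, outside which the $s$-th nearest point is at distance at least $cs\delta/n$, for each $s$. In particular, outside these disks
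\begin{equation}\label{cartan}
\sum_s\frac1{|z-w_s|}\le\frac{Cn\log(2n)}\delta .
\end{equation}

Put $\nu=i+j\le t$, $\ell=\ell_{b_j-a_i}$ and $U'=\{z\in\D_4:\Ima z>\eta/2\}$. By (\ref{ell}) and Lemma \ref{partition}(ii), $|\ell|\ge c\eta G\nu^{8/3}$ on $U'$. The two polynomials in (\ref{lambda}) have at most $\nu^2$ zeros together. Apply Cartan's lemma to these zeros with
$$\delta=\frac{\eta}{10}\,\nu^{-2/3}\log(2\nu)<\frac\eta2 .$$
The right side of (\ref{cartan}) is at most $C\nu^{8/3}/\eta$. The last two constants $c$ and $C$ do not depend on $C_0$. We can therefore fix $C_0$ so large that $|\lambda_{ij}|\ge|\ell|/2$ on $U'$ outside the disks.

The rational function $\lambda_{ij}$ has at most $\nu^2+1$ zeros $w$. Put
$$E_{ij}(z)=\sum_w\log^+\frac\delta{|z-w|}.$$
Then $\int E_{ij}\le C\nu^2\delta^2\le C\eta\,t^{2/3}$.

Suppose that $z\in U$ lies in a component $\Omega$ of the union of the disks. Then $\diam\Omega\le\delta$ and $\overline\Omega\subset U'$. The function $(\ell/\lambda_{ij})\prod_{w\in\Omega}\bigl((z-w)/\delta\bigr)$ is holomorphic in $\Omega$, and its modulus is at most $2$ on $\partial\Omega$. By the maximum principle, $|\lambda_{ij}|\ge|\ell|e^{-E_{ij}}/2$ at $z$. So this inequality holds everywhere in $U$. Finally, $|\ell|\ge c\eta|b_j-a_i|\ge t^{-C}(1+|b_j-h_A|)$ on $U$, because $|b_j-a_i|\ge1$ and $\diam A\le t^C$.
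\end{proof}

\begin{prop}\label{separate}
There are a number
$$K_A=C\bigl(\eta^{-3}|A|^{8/3}+|A|\,t^{5/3}\bigr)$$
and a set $X_A$ of area at most $3\eta$ with the following property. Let $z_0\in U\setminus X_A$. For each cluster $A'$ let $\xi_{A'}$ be holomorphic near $\overline{\Delta(z_0)}$, with $\xi_A\equiv1$. Then
$$\|u_A\|\le e^{K_A}\|w\|_{L^2(\Delta(z_0))},\qquad\text{where}\quad w=\frac1{e_A}\sum_{A'}\overline{\xi_{A'}}\,f_{A'} .$$
\end{prop}

\begin{proof}
Put $E=\sum_{i,j}E_{ij}$. By Lemma \ref{dips}, $E\le Ckt^{5/3}$ outside a set of area $\eta$. Let $X_A$ be the union of this set, the exceptional set of Lemma \ref{slow}, the finite set of zeros of all $P_I$, and the $t^{-3}$-neighborhoods of the zeros of the polynomials $P_{B_j}$ and $P_{A_i\cup B_l}$. These neighborhoods have total area at most $\pi t^{-3}<\eta$.

Put $g_{i,j}=L_{A_i\cup B_j}f_A$. Then $g_{0,0}=f_A$ and $g_{k,j}=0$, and (\ref{factor}) gives
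$$g_{i-1,j-1}=\frac{g_{i,j-1}-g_{i-1,j}}{\lambda_{ij}} .$$
Apply this relation repeatedly, until the first index reaches $k$ or the second one reaches $l$. This expresses $f_A$ as a sum of at most $2^t$ terms. Each term is some $\pm g_{i,l}$ divided by a product of at most $t$ factors $\lambda_{i'j}$ with distinct pairs of indices, and every $j=1,\dots,l$ occurs in that product. By Lemma \ref{dips},
\begin{equation}\label{paths}
|f_A(z_0)|\prod_{j=1}^l(1+|b_j-h_A|)\le t^{Ct}e^{E(z_0)}\max_i|g_{i,l}(z_0)| .
\end{equation}
If $l=0$, this inequality is trivial.

The operator $L_{A_i\cup B_l}$ annihilates $f_{A'}$ for $A'\ne A$ and commutes with multiplication by $\overline{\xi_{A'}}$. Hence $L_{A_i\cup B_l}(e_Aw)=g_{i,l}$. Apply Lemma \ref{test} with $h=h_A$ and the ordering $b_1,\dots,b_l,a_1,\dots,a_i$. Since $\diam A\le t^C$, we get
$$\Bigl|\frac{g_{i,l}(z_0)}{e_A(z_0)}\Bigr|\le t^{Ct}\prod_{j=1}^l(1+|b_j-h_A|)\;\|w\|_{L^2(\Delta(z_0))}.$$
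The product, which may be arbitrarily large, cancels against the one in (\ref{paths}). Thus $|u_A(z_0)|\le t^{Ct}e^{E(z_0)}\|w\|_{L^2(\Delta(z_0))}$, and Lemma \ref{slow} completes the proof.
\end{proof}

\section{A subharmonic function associated with the zeros}\label{sec:subharmonic}

Let $x_1<\dots<x_m$ be zeros of $f$ in $[-1,1]$, and let $\mu\in\R^m$. For each cluster $A$ put
\begin{equation}\label{omega}
\omega_A(z)=\sum_{n=1}^m\frac{\mu_ne_A(x_n)}{z-x_n},\qquad \zeta_A=\frac{\omega_A}{e_A}.
\end{equation}
The residue of $\zeta_A$ at $x_n$ is $\mu_n$, for every $A$. On the half-disk $\D^+=\D_4\cap\{\Ima z>0\}$ define a function $\sigma$ and a square matrix $\Phi$, indexed by clusters, by
$$\sigma=\sum_A\overline{\zeta_A}\,f_A,\qquad \Phi_{AA'}(z)=\int_4^z\zeta_A(w)f_{A'}(w)\,dw .$$

On the circle $z=4e^{i\theta}$, the derivative of $\log|e_{A'}/e_A|$ in $\theta$ equals $\Rea(iz\,\ell_{h_{A'}-h_A}\,\overline q)/|q|^2$. Its numerator is a trigonometric polynomial of degree at most $2$. So for each ordered pair $(A,A')$ we can divide the upper semicircle into at most five arcs on each of which $|e_{A'}/e_A|$ is monotone. We fix these divisions.

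\begin{df}\label{adm}
The vector $\mu$ is {\sl admissible} if each $\Phi_{AA'}$ vanishes at the ends of all arcs of the division for $(A,A')$.
\end{df}

Since $\Phi(4)=0$, admissibility amounts to at most $10t^2$ homogeneous real linear conditions on $\mu$.

\begin{prop}\label{energy}
If $\mu$ is admissible, then
$$\int_{\D^+\cap\D_3}|\sigma|^2\,\Ima z\le C\Bigl(\sum_A\|\omega_A\|\,\|u_A\|\Bigr)^2 .$$
\end{prop}

\begin{proof}
Take imaginary parts entry by entry, and put
$$v=\operatorname{tr}\bigl((\Ima\Phi)^2\bigr)=\sum_{A,A'}\Ima\Phi_{AA'}\,\Ima\Phi_{A'A}.$$
The entries of $\Ima\Phi$ are harmonic, so the Laplacian of $v$ is
\begin{equation}\label{laplace}
\nabla^2v=2\Rea\sum_{A,A'}\zeta_Af_{A'}\,\overline{\zeta_{A'}f_A}=2|\sigma|^2 .
\end{equation}

Consider $v$ on the diameter. The residue of $\Phi'$ at $x_n$ is the real matrix $R_n$ with entries $(R_n)_{AA'}=\mu_nf_{A'}(x_n)$. Its columns are constant, and its row sums equal $\mu_nf(x_n)=0$. Hence
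\begin{equation}\label{nil}
R_nR_{n'}=0\quad\text{for all }n,n'.
\end{equation}
At a real point $x$ other than the $x_n$ we have $\Ima\Phi(x)=\pi\sum_{x_n>x}R_n$, so $v(x)=0$. Near $x_n$,
$$\Ima\Phi(z)=R_n\arg(z-x_n)+\pi\sum_{n'>n}R_{n'}+O(|z-x_n|),$$
and (\ref{nil}) gives $v(z)=O(|z-x_n|)$. Thus $v$ is continuous on the closed half-disk and vanishes on the diameter. Moreover, $\Phi$ is real on $(1,4]$, so
\begin{equation}\label{second}
v(2+iy)=O(y^2),\qquad y\to0.
\end{equation}

Next let $z$ lie on the semicircle. Integrate $\Phi'_{AA'}=\omega_Au_{A'}e_{A'}/e_A$ along the arc containing $z$, starting from the end at which $|e_{A'}/e_A|$ is smallest. By admissibility,
$$|\Phi_{AA'}(z)|\le4\pi\,\|\omega_A\|\,\|u_{A'}\|\,|e_{A'}(z)/e_A(z)| .$$
The exponential factors cancel in the product $|\Phi_{AA'}||\Phi_{A'A}|$. Therefore
$$|v(z)|\le V:=16\pi^2\Bigl(\sum_A\|\omega_A\|\,\|u_A\|\Bigr)^2 .$$

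Let $v_0$ be the harmonic function in $\D^+$ with the same boundary values as $v$. It extends by reflection to a harmonic function in $\D_4$ bounded by $V$, so $|v_0(2+iy)|\le CVy$ for small $y>0$. Let $\mathcal G\ge0$ be the Green function of $\D^+$. By (\ref{laplace}) and the Riesz representation,
\begin{equation}\label{riesz}
\frac1\pi\int_{\D^+}\mathcal G(2+iy,\cdot)\,|\sigma|^2=v_0(2+iy)-v(2+iy).
\end{equation}
From the formula for the Green function of a disk we find, for $w\in\D^+\cap\D_3$,
$$\lim_{y\to0+}\frac{\mathcal G(2+iy,w)}y
=\frac{2\Ima w\,(48-3|w|^2)}{|2-w|^2\,|8-w|^2}\ge c\Ima w .$$
Divide (\ref{riesz}) by $y$ and let $y\to0$. The assertion follows from (\ref{second}) and Fatou's lemma.
\end{proof}

\section{Upper bound on the number of zeros}\label{sec:count}

When there are many zeros, we can choose $\mu$ so that each $\omega_A$ vanishes to high order at infinity. The next lemma shows that $|\omega_A|$ is then much larger than $\|\omega_A\|$ on a set which is not too small. Its proof uses the doubling argument of Domar \cite{Do}.

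\begin{lemma}\label{large}
Let $m\le t^3$, and let $\omega=Q(z)/\prod_{n=1}^m(z-x_n)$, where $Q\ne0$ is a real polynomial. Suppose that $\omega(z)=O(z^{-M-1})$ at infinity, with an integer $M\ge0$. Then
$$|\omega|\ge e^{-1}(4/3)^M\|\omega\|$$
on a subset of $U\cap\{7/4\le|z|\le11/4\}$ of area at least $5\eta$.
\end{lemma}

\begin{proof}
The function
$$\psi(z)=\log^+\bigl(e\,|z/4|^M|\omega(z)|/\|\omega\|\bigr)$$
is subharmonic for $|z|>1$, including infinity, and its maximum on $|z|=4$ is $1$. So $\psi\ge1$ at some point of the circle $|z|=9/4$. On the other hand, $|Q|\le5^m\|\omega\|$ in $\D_4$. Hence $\psi\le1+m\log10<2^{n_0}$ for $3/2\le|z|\le4$.

Put $\tau=1/(2n_0)$. Suppose that $\psi(z)>0$ and that the set $\{\psi>0\}$ occupies less than half of the disk of radius $\tau$ centered at $z$. By the mean value inequality, this disk contains a point where $\psi\ge2\psi(z)$. Starting from the point found above, this step cannot be made $n_0$ times. Thus $\{\psi>0\}$ meets the annulus $7/4\le|z|\le11/4$ in a set of area at least $\pi\tau^2/2$.

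This set is symmetric about the real axis. By (\ref{param}), its upper half has area at least $\pi/(16n_0^2)>11\eta$, and at most $6\eta$ of this area lies outside $U$. The required inequality holds wherever $\psi>0$ and $|z|\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For each cluster put $M_A=\lceil4(K_A+t)\rceil$, with $K_A$ from Proposition \ref{separate}. Let
$$m=1+10t^2+\sum_AM_A .$$
Since $\sum_A|A|\le t$, we have
$$m\le C\eta^{-3}t^{8/3}\le Ct^{8/3}\log^6t .$$
In particular $m\le t^3$, as $t$ is large. We claim that $f$ has fewer than $m$ distinct zeros in $[-1,1]$.

Suppose that $x_1,\dots,x_m$ are such zeros. The requirement $\omega_A=O(z^{-M_A-1})$ imposes $M_A$ homogeneous real linear conditions on $\mu$. So there is an admissible $\mu\ne0$ which satisfies it for all clusters. By (\ref{omega}), no $\omega_A$ is identically zero.

Choose a cluster $A$ for which $N=\|\omega_A\|\,\|u_A\|$ is largest. Then $N>0$, and Proposition \ref{energy} gives
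\begin{equation}\label{upper}
\int_{\D^+\cap\D_3}|\sigma|^2\,\Ima z\le Ct^2N^2 .
\end{equation}

By Lemma \ref{large}, there is a point $z_0\in U\setminus X_A$ with $7/4\le|z_0|\le11/4$, at distance at least $t^{-3}$ from the zeros of $\omega_A$, such that
$$|\omega_A(z_0)|\ge e^{-1}(4/3)^{M_A}\|\omega_A\| .$$
On $\Delta=\Delta(z_0)$ we have $|\omega_A'/\omega_A|\le4t^6$, so $|\omega_A|\ge e^{-4}|\omega_A(z_0)|$ there. Apply Proposition \ref{separate} with $\xi_{A'}=\zeta_{A'}/\zeta_A$. Then $|w|=|\sigma|/|\omega_A|$, and we obtain
$$(4/3)^{M_A}N\le e^{K_A+5}\,\|\sigma\|_{L^2(\Delta)} .$$
Since $\Delta\subset\D_3$ and $\Ima z>\eta/2$ on $\Delta$, inequality (\ref{upper}) gives $\|\sigma\|_{L^2(\Delta)}\le Ct\eta^{-1/2}N$. As $(4/3)^4>e$, it follows that
$$e^{K_A+t}\le Ct\eta^{-1/2}e^{K_A}.$$
This is false for large $t$, and Theorem \ref{local} is proved.
\end{proof}

\begin{rmk}\label{ends}
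The proof bounds the number of zeros of (\ref{beta}) by $Ct^{8/3}\log^6t$ on every interval of length $1$ in the variable $\log(x/(1-x))$, wherever this interval lies. So a function (\ref{beta}) with at least $\varepsilon t^3$ zeros would have to have zeros in at least $c\varepsilon t^{1/3}/\log^6t$ disjoint intervals of this kind. Our argument pays the full bound on each interval separately and does not rule out such functions. Whether the total number of zeros is $o(t^3)$ remains open.
\end{rmk}

\end{document}
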